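\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{re}{Remark}
\newcommand{\sect}[1]{\par\vspace{0.4cm}{\bf #1}\par\nopagebreak\vspace{0.2cm}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\centerline{\Large Reconstruction of Discrete Connections}
\centerline{\Large from Abelian and Nonabelian Holonomy}

\vspace{0.4cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} {\it Novikov \cite{N} classified the discrete
$GL_n$-connections on triangulated manifolds by their framed abelian
holonomy. We extend his theorem to all pure simplicial complexes and
all abelian groups of coefficients. We then solve the same problem for
the nonabelian holonomy, with no genericity assumption: we find exactly
which representations occur and exactly when they determine the
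connection. In particular, a nowhere flat connection on a manifold is
determined by its holonomy. A generic connection is determined even by
its curvature, but in every dimension there are nowhere flat
connections which are not. Finally, we describe all higher relations
between the abelian invariants on a manifold.}

\sect{I. Definitions. The Reconstruction Problem.}

Let $n\geq2$, and let $M$ be a simplicial complex in which every simplex
is a face of an $n$-simplex. We identify a simplex with its set of
vertices and call the $(n-1)$-simplices {\bf walls}. Two distinct
$n$-simplices with a common wall are {\bf neighbors}. A {\bf thick path}
is a sequence of $n$-simplices whose consecutive terms are neighbors.
Unless stated otherwise, a {\bf manifold} is a connected combinatorial
manifold without boundary. It need not be compact or orientable.

A {\bf discrete connection} over a field $k$ \cite{ND,DN,N} is a system
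of equations
$$\sum_{i\in T}b_{T:i}\psi_i=0,\qquad b_{T:i}\in k^*,$$
one for each $n$-simplex $T$, each taken up to a nonzero factor.
Equivalently, it is the family of multiplicative 1-cocycles
$\mu^T_{ij}=b_{T:i}/b_{T:j}$ on the simplices $T$. (We use the sign
convention of \cite{GN}.) In this form $k^*$ may be replaced by any
abelian group $\Gamma$. The {\bf gauge transformations} are
$\psi_i\to h_i\psi_i$, $\mu^T_{ij}\to\mu^T_{ij}h_j/h_i$.

Novikov's {\bf minimal set} of gauge invariants consists of the ratios
$$\rho^{TT'}_{ij}=\mu^T_{ij}/\mu^{T'}_{ij},\qquad
T,T'\mbox{ neighbors},\quad i,j\in T\cap T'.$$
They satisfy the following relations.

\smallskip
(A) Each $\rho^{TT'}$ is a cocycle on the wall $T\cap T'$, that is,
$\rho^{TT'}_{ij}\rho^{TT'}_{ji}=1$ and
$\rho^{TT'}_{ij}\rho^{TT'}_{jl}\rho^{TT'}_{li}=1$.

(B) $\prod_p\rho^{T_pT_{p+1}}_{ij}=1$ for every closed thick path all of
whose simplices contain the edge $ij$. The paths $T,T',T$ are included.
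\smallskip

On a singular complex the relevant topology is that of the
{\bf normalized complex} $\hat M$. It has the same vertices as $M$. Its
cells of positive dimension are the pairs $(\sigma,T)$ with
$\sigma\subset T$, where $(\sigma,T)$ and $(\sigma,T')$ are identified if
$T$ and $T'$ are joined by a thick path all of whose simplices contain
$\sigma$. The faces of $(\sigma,T)$ are the cells $(\tau,T)$,
$\tau\subset\sigma$. For manifolds, with or without boundary, $\hat M=M$.

\begin{lem}\label{nu}
If a collection $\rho$ satisfies (A) and (B), there are elements
$\nu^T_{ij}=(\nu^T_{ji})^{-1}$ of $\Gamma$ such that
$\rho^{TT'}_{ij}=\nu^T_{ij}/\nu^{T'}_{ij}$ for all neighbors $T,T'$.
\end{lem}

Proof. Choose one representative $(ij,T_0)$ of each edge of $\hat M$.
For any representative $(ij,T)$ of the same edge, let $\nu^T_{ij}$ be
the product of the $\rho_{ij}$ along a thick path from $T$ to $T_0$ whose
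simplices contain $ij$. By (B) the choice of the path does not matter.
\done

For $r=1,2$, a {\bf framed $r$-chain} is a finite integral combination of
symbols $\langle\sigma|T\rangle$, where $\sigma$ is an oriented $r$-face
of $T$ and reversal of the orientation changes the sign. The boundary of
a framed triangle keeps its framing $T$. A framed chain $z$ projects to a
chain $\bar z$ of $\hat M$. We extend $\mu$ and $\nu$ multiplicatively to
framed 1-chains. If $z$ is a framed 1-chain with $\bar z=0$, then $z$ is
a sum of differences $\langle ij|T\rangle-\langle ij|T'\rangle$ with
$T,T'$ neighbors. Let $\rho(z)$ be the product of the corresponding
$\rho^{TT'}_{ij}$. It equals $\nu(z)$, so it depends only on $\rho$ and
$z$.

Fix framed 1-chains $\gamma_s$ whose projections are cycles generating
$H_1(\hat M,\mathbb Z)$. The {\bf topological quantities}
$\theta_s=\mu(\gamma_s)$ are gauge invariant. Since $\mu(\partial w)=1$
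for every framed 2-chain $w$, we have a third family of relations.

\smallskip
(C) If $z=\sum m_s\gamma_s-\partial w$ and $\bar z=0$, then
$\prod\theta_s^{m_s}=\rho(z)$.
\smallskip

{\bf Problem.} Which data determine a connection, and which data can be
prescribed? One may ask this for the abelian invariants, for the
nonabelian holonomy, and for the curvature.

\smallskip
For the abelian invariants on manifolds, with $k=\mathbb R$ or
$\mathbb C$, the answer is the main theorem of \cite{N}; the relations
are listed there for compact oriented manifolds. Our first theorem
removes all these restrictions.

\begin{thm}\label{ab}
Let $M$ be any complex as above and $\Gamma$ any abelian group.

1. A collection $(\rho,\theta)$ comes from a connection if and only if
it satisfies (A), (B), (C). This connection is unique up to gauge
transformation.

2. Let $M$ be finite, and let the $\gamma_s$ correspond to a
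decomposition of $H_1(\hat M,\mathbb Z)$ into cyclic summands. Then it
suffices to impose one relation (C) for each generator of
$H_2(\hat M,\mathbb Z)$ and one for each finite summand.

3. Let $\mathcal C$ be the group of gauge classes of connections, and
$\mathcal R$ the group of collections $\rho$ satisfying (A), (B). There
is an exact sequence
$$1\to H^1(\hat M,\Gamma)\to\mathcal C\to\mathcal R\to
H^2(\hat M,\Gamma)\to1.$$
\end{thm}

\begin{ex}
Identify two distant edges of a finely triangulated 3-sphere. The
resulting complex has $H_1(M,\mathbb Z)=\mathbb Z$. But $\hat M$ is a
sphere with two pairs of points identified, so
$H_1(\hat M,\mathbb Z)=\mathbb Z^2$. Two topological quantities are
needed here. Thus the statement of \cite{N} does not carry over to
singular complexes unchanged.
\end{ex}

We turn to the nonabelian data. Let $G$ be the graph whose nodes are the
$n$-simplices and the walls, each $n$-simplex being joined to its walls.
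Let $G_\sigma$ be the subgraph spanned by the nodes containing $\sigma$.
A {\bf local system} $V$ assigns an $n$-dimensional vector space to each
node of $G$ and an isomorphism, the transport, to each edge. If $G$ is
connected, an isomorphism class of local systems is a conjugacy class of
representations $\pi_1(G)\to GL_n(k)$.

The {\bf nonabelian holonomy} of a connection is the following local
system. For a wall $\Delta$ put $V_\Delta=k^\Delta$. For an $n$-simplex
$T$ let $V_T\subset k^T$ be the space of solutions of its equation. The
transport $V_T\to V_\Delta$ is restriction. Along closed thick paths this
gives the holonomy of \cite{N}.

For an arbitrary local system $V$, let $F_\sigma$ be the space of
{\bf parallel covector fields} on $G_\sigma$. When $G_\sigma$ is
connected, this is the space of covectors fixed by $\pi_1(G_\sigma)$. For
a vertex $v$ of a wall $\Delta$, let $F_v(\Delta)\subset V_\Delta^*$ be
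the space of values at $\Delta$ of the fields in $F_v$. Let $d_v$ be the
number of walls containing $v$. Our main result is the following.

\begin{thm}\label{hol}
Let $M$ be locally finite, with more than one $n$-simplex and with $G$
connected. Let $k$ be infinite or, more generally, let $|k|>d_v$ for
all $v$.

1. A local system $V$ is isomorphic to the holonomy of a connection if
and only if
\begin{equation}\label{rank}
\dim\sum_{v\in\sigma}F_v(\Delta)\geq\dim\sigma+1
\end{equation}
for every wall $\Delta$ and every face $\sigma\subseteq\Delta$. For this
part $|k|\geq d_v$ is enough.

2. A connection is determined by its holonomy $V$, up to gauge
transformation, if and only if $\dim F_v=1$ for every vertex $v$.
\end{thm}

The closest earlier result is that of Dynnikov and Novikov
\cite[Theorem 1]{DN}: on a triangulated surface every representation
$\pi_1(M)\to GL_2(\mathbb R)$ comes from a flat connection. Grinevich and
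Novikov \cite{GN} characterized the positive connections whose holonomy
has determinant $\pm1$. For surfaces, the passage from generic local
systems to scalar weights goes back to Fock and Goncharov \cite{FG}; see
also \cite{KO}. The point of Theorem \ref{hol} is that it treats every
local system, in every dimension.

Section II deals with the curvature. Theorem \ref{hol} is proved in
Section III, and Theorem \ref{ab} in Section IV.

\sect{II. Reconstruction from the Curvature.}

In this section $M$ is a manifold. The link of an $(n-2)$-simplex
$\sigma$ is a cycle $p_0,p_1,\dots,p_m=p_0$ with $m\geq3$. Fix its
direction and put $T_s=\sigma\cup\{p_{s-1},p_s\}$. Transport through
$T_s$ keeps the values $\psi_i$, $i\in\sigma$, and gives
\begin{equation}\label{step}
\psi_{p_s}=-\mu^{T_s}_{p_{s-1}p_s}\psi_{p_{s-1}}
-\sum_{i\in\sigma}\mu^{T_s}_{ip_s}\psi_i .
\end{equation}
A full turn defines the {\bf curvature operator} $K_\sigma$ at each node
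of the circle $G_\sigma$. At the wall $\sigma\cup\{p\}$ it has the form
\begin{equation}\label{curv}
\psi_i\to\psi_i\quad(i\in\sigma),\qquad
\psi_p\to\mu_\sigma\psi_p+\sum_{i\in\sigma}\alpha_{\sigma,i,p}\psi_i,
\end{equation}
where
\begin{equation}\label{det}
\mu_\sigma=\prod_{s=1}^m\bigl(-\mu^{T_s}_{p_{s-1}p_s}\bigr).
\end{equation}
The numbers $\mu_\sigma,\alpha_{\sigma,i,p}$ are the {\bf curvature
coefficients}. A connection is {\bf nowhere flat} if $K_\sigma\neq1$ for
all $\sigma$, and {\bf locally unimodular} if $\mu_\sigma=1$ for all
$\sigma$.

In \cite[Corollary 2]{N} the invariants $\rho$ of a generic connection
are recovered from the $\mu_\sigma$ and from products of the $\alpha$'s
with coefficients of the connection itself. We use the curvature
coefficients alone and recover the whole connection. For smooth
connections this question was raised by Wu and Yang \cite{WY}; see
\cite{MS} for the generic smooth case.

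Given any numbers $\mu_\sigma,\alpha_{\sigma,i,p}$, let $N_T$ be the space
of linear forms $\beta=\sum_{i\in T}\beta_i\psi_i$ such that
\begin{equation}\label{lin}
\beta_p\alpha_{\sigma,i,p}+\beta_q\alpha_{\sigma,i,q}
=(\mu_\sigma-1)\beta_i\qquad(i\in\sigma)
\end{equation}
for every decomposition $T=\sigma\cup\{p,q\}$. We write $b_T$ for the
form $\sum b_{T:i}\psi_i$.

\begin{lem}\label{par}
The operators (\ref{curv}) built from the given numbers commute with the
transport of a connection $b$ along all the circles $G_\sigma$ if and
only if $b_T\in N_T$ for all $T$. If the numbers are the curvature
coefficients of $b$, then restriction to $V_T$ gives
\begin{equation}\label{eig}
N_T/kb_T\cong\{\xi\in V_T^*:\ \xi\circ K_\sigma=\mu_\sigma\xi
\mbox{ for all }\sigma\subset T\}.
\end{equation}
\end{lem}

Proof. Let $T=\sigma\cup\{p,q\}$, and let $\tilde K_\sigma$ act on $k^T$
by the formulas (\ref{curv}) for both $p$ and $q$. Equations (\ref{lin})
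say that $\beta\circ\tilde K_\sigma=\mu_\sigma\beta$. The operators at the
two walls are intertwined by the transport through $T$ exactly when
$\tilde K_\sigma$ preserves $V_T$, that is, when
$b_T\circ\tilde K_\sigma$ is a multiple of $b_T$. The coefficient of
$\psi_p$ shows that the factor must be $\mu_\sigma$. This proves the first
claim.

For the true curvature, therefore, $b_T\in N_T$ and $\tilde K_\sigma$
restricts to $K_\sigma$ on $V_T$. So restriction maps $N_T$ to the right
side of (\ref{eig}), with kernel $kb_T$. Conversely, extend a covector
$\xi$ from the right side to a form $\beta$ on $k^T$. The form
$\beta\circ\tilde K_\sigma-\mu_\sigma\beta$ vanishes on $V_T$, so it is a
multiple of $b_T$. It does not involve $\psi_p$, so it is zero. \done

\begin{thm}\label{cur}
Let $M$ be a closed manifold and $k$ an infinite field.

1. If the space (\ref{eig}) is zero for every $T$, no other connection
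has the same curvature coefficients. This holds for every nowhere flat
locally unimodular connection, and also on a nonempty Zariski open set
of connections.

2. Let numbers $\alpha_{\sigma,i,p}$ and $\mu_\sigma\neq1$ be given. They
are the curvature coefficients of a connection $b$ if and only if
$b_T\in N_T$ for all $T$ and (\ref{det}) holds for all $\sigma$.

3. The barycentric subdivision of $M$ carries two nowhere flat
connections which have the same curvature coefficients and are not gauge
equivalent.
\end{thm}

Proof of part 1. If $N_T=kb_T$, the linear system (\ref{lin}) determines
the equation in $T$. It remains to check this in the two cases named.

Take a wall $\Delta\subset T$. The forms $e_i(\psi)=\psi_i$, $i\in\Delta$,
are a basis of $V_\Delta^*$. Put $\sigma_i=\Delta\setminus\{i\}$ and
$\xi_i=e_i\circ(K_{\sigma_i}-1)$. For any covector $\xi=\sum c_je_j$ we
have
\begin{equation}\label{root}
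\xi\circ(K_{\sigma_i}-1)=c_i\xi_i .
\end{equation}
Let $\xi$ belong to the space (\ref{eig}), transported to $\Delta$. If the
connection is nowhere flat and locally unimodular, then $\xi_i\neq0$ and
$c_i\xi_i=0$ for all $i$. Hence $\xi=0$.

Now let $C_\Delta$ be the matrix with rows $\xi_i$. It is the analogue of
the Cartan matrix of a reflection group \cite{V}, and its diagonal entries
are $\mu_{\sigma_i}-1$. Suppose that its determinant and all its entries
are nonzero. By (\ref{root}), $\xi$ is then a multiple of each of the
$n\geq2$ independent covectors $\xi_i$. Hence again $\xi=0$.

This condition on $C_\Delta$ can be satisfied. Since $m\geq3$, there is an
$n$-simplex $S_i$ containing $\sigma_i$ but not $\Delta$. It contains no
$\sigma_j$ with $j\neq i$, so its equation affects only the $i$th row of
$C_\Delta$. The operator $K_{\sigma_i}$ is a product of the matrices
(\ref{step}). These lie in the group of invertible matrices which agree
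with the identity outside the last row, and the factor belonging to $S_i$
has arbitrary nonzero entries in that row. So, as the equations of the
$S_i$ vary, the rows $\xi_i$ independently run through nonempty Zariski
open subsets of $k^n$. Thus the entries and the determinant of $C_\Delta$
are nonzero Laurent polynomials in the $b_{T:i}$. Since there are finitely
many walls, part 1 follows.

\smallskip
Proof of part 2. Necessity follows from Lemma \ref{par}. Conversely, let
$K$ be the prescribed operator (\ref{curv}) at a wall containing
$\sigma$, and $K'$ the curvature operator of $b$ there. By Lemma
\ref{par}, $K$ commutes with a full turn, that is, with $K'$. Both fix the
covectors $e_i$, $i\in\sigma$. Since $\mu_\sigma\neq1$, the covectors on
which $K$ acts as $\mu_\sigma$ form a line complementary to the span of
these. The operator $K'$ preserves this line and acts on it as $\det K'$,
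which equals $\mu_\sigma$ by (\ref{det}). Hence $K'=K$.

\smallskip
Proof of part 3. Color each vertex of the barycentric subdivision by the
dimension of the corresponding simplex. Every $n$-simplex $T$ then
consists of a vertex $v$ of color $0$ and a wall $\Delta$ with the other
colors. Take independent parameters $x_v,y_\Delta$ and put
$$t_T=\frac1{x_vy_\Delta-1},\qquad t'_T=t_T+1=x_vy_\Delta\,t_T .$$
The first connection is $t_T\psi_v+\sum_{j\in\Delta}\psi_j=0$. The second
is obtained by replacing $t$ with $t'$. Two colors alternate along the
link of any $(n-2)$-simplex $\sigma$, so $m$ is even. Write
$t_s=t_{T_s}$.

Suppose that $\sigma$ has a vertex $v$ of color $0$. Then (\ref{step})
reads $\psi_{p_s}=-\psi_{p_{s-1}}-u-t_s\psi_v$, where $u$ is the sum of
$\psi$ over $\sigma\setminus\{v\}$. A full turn adds
$-\psi_v\sum_s(-1)^st_s$ to $\psi_{p_0}$. The alternating sum is the same
for $t$ and for $t'=t+1$. It is a nonzero rational function, because its
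terms involve different parameters $y_\Delta$.

Suppose that $\sigma$ has no vertex of color $0$, and let $p_s$ have
color $0$ for even $s$. Put $z_s=\psi_{p_s}$ for even $s$ and
$z_s=\psi_{p_s}+\sum_{i\in\sigma}\psi_i$ for odd $s$. Then
$z_s=-t_sz_{s-1}$ for odd $s$, and $z_s=-z_{s-1}/t_s$ for even $s$. So at
every wall the curvature multiplies the corresponding $z_s$ by
$$\mu_\sigma=\frac{t_1t_3\cdots t_{m-1}}{t_2t_4\cdots t_m}.$$
This ratio is the same for $t$ and for $t'=x_vy_\Delta t$, because each
parameter involved occurs in exactly two consecutive simplices $T_s$. It
is not identically $1$, because the $1/t_s$ are distinct irreducible
polynomials.

For generic parameters the two connections are therefore nowhere flat
and have the same curvature coefficients. Finally, take neighbors
$T=\{v\}\cup\Delta$ and $T'=\{v\}\cup\Delta'$, with $v$ of color $0$, and
a vertex $j\in\Delta\cap\Delta'$. The two values of $\rho^{TT'}_{vj}$
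differ by the factor $y_\Delta/y_{\Delta'}\neq1$. \done

We give no criterion for uniqueness when some of the spaces (\ref{eig})
are nonzero. Part 3 shows that it is not enough for the connection to be
nowhere flat. For the holonomy this condition is enough, as we now show.

\sect{III. The Nonabelian Holonomy: Existence and Uniqueness.}

A {\bf decoration} of a local system $V$ is a choice of a field
$e_v\in F_v$ for each vertex $v$, such that at every wall $\Delta$ the
values $e_v(\Delta)$, $v\in\Delta$, form a basis of $V_\Delta^*$. This
notion is modeled on the decorated local systems of \cite{FG,GTZ}. The
next lemma is a version, for local systems, of the dictionary between
weights and linear relations among vectors used in \cite{AGPR}.

\begin{lem}\label{dec}
The gauge classes of connections with holonomy isomorphic to $V$
correspond bijectively to the decorations of $V$, taken up to
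automorphisms of $V$ and rescalings $e_v\to h_ve_v$.
\end{lem}

Proof. The holonomy of a connection has the decoration
$e_v(\psi)=\psi_v$. Conversely, let $e$ be a decoration. Any $n$ of the
$n+1$ covectors $e_v(T)$, $v\in T$, are independent, since the transport
takes them to a basis at a wall. So there is a relation
$$\sum_{v\in T}b_{T:v}\,e_v(T)=0,$$
unique up to a factor, and all its coefficients are nonzero. This defines
a connection $b$. The maps $x\mapsto(e_v(x))_v$ identify $V_\Delta$ with
$k^\Delta$ and $V_T$ with $\ker b_T$, and they turn the transport into
restriction. Thus $(V,e)$ is isomorphic to the decorated holonomy of $b$.
It follows that two decorations give the same connection exactly when
they differ by an automorphism of $V$. Rescalings correspond to gauge
transformations. \done

We need two facts from linear algebra. The first is {\bf Rado's theorem}
\cite{R}: subspaces $W_1,\dots,W_n$ of a finite-dimensional vector space
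contain linearly independent vectors $w_i\in W_i$ if and only if
$\dim\sum_{i\in I}W_i\geq|I|$ for every set of indices $I$. The second is
that a vector space over $k$ is not a union of $d$ proper subspaces if $d$
is finite and $d\leq|k|$.

\medskip
Proof of Theorem \ref{hol}, part 1. If $V$ has a decoration, then
(\ref{rank}) holds, since the $e_v(\Delta)$, $v\in\sigma$, are independent.

Conversely, assume (\ref{rank}). The set of vertices is countable, and we
choose the fields $e_v$ one at a time. Call a partial choice {\bf good at
a wall} $\Delta$ if the remaining vertices $w$ of $\Delta$ can be given
fields in $F_w$ so that all the values at $\Delta$ form a basis. These
completions may be different for different walls. By Rado's theorem the
empty choice is good at every wall.

Suppose that a partial choice is good at every wall, and let $v$ be the
next vertex. For each wall $\Delta\ni v$ fix a completion at $\Delta$. Let
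$H_\Delta\subset F_v$ consist of the fields whose value at $\Delta$ lies in
the span of the other $n-1$ covectors of this completion. It is a proper
subspace, since it does not contain the field that the completion assigns
to $v$. There are $d_v\leq|k|$ such subspaces, so we can choose $e_v$
outside all of them. The new partial choice is again good at every wall.
Each wall has all its fields chosen after finitely many steps. We obtain a
decoration, and Lemma \ref{dec} gives the connection.

\smallskip
Proof of part 2. If all the $F_v$ are lines, the decoration is unique up
to rescaling, and Lemma \ref{dec} gives uniqueness.

Now let $e$ be the decoration of a connection, and let $\dim F_v\geq2$ for
some $v$. We may assume that some $n$-simplex $T$ does not contain $v$.
Indeed, if $v$ lies in all $n$-simplices, take a vertex $w$ which does
not. The field $e_v$ extends to a parallel field on all of $G$, because
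each wall not containing $v$ lies in just one $n$-simplex. Its restriction
to $G_w$ is independent of $e_w$, so $\dim F_w\geq2$, and we replace $v$
by $w$.

Define the subspaces $H_\Delta\subset F_v$ as above, using $e$ as the
completion. Since $d_v+1\leq|k|$, there is a field $e'_v\in F_v$ outside
these subspaces and outside the line $ke_v$. Together with $e'_w=e_w$ for
$w\neq v$, it forms a decoration $e'$.

Suppose that $e$ and $e'$ give gauge equivalent connections. Then an
automorphism $X$ of $V^*$ takes every $e_w$ to a multiple of $e'_w$. On
$V_T^*$ it has $n+1$ eigenvectors, any $n$ of which are independent. So it
is a scalar there. As $G$ is connected, $X$ is the same scalar at every
node. Then $e'_v\in ke_v$, a contradiction. \done

\begin{ex}
The bound $|k|\geq d_v$ in part 1 is sharp for $n=2$. Let $|k|=q$, let $M$
be the 2-skeleton of a simplex with $q+2$ vertices, and let $V$ be
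trivial. Then (\ref{rank}) holds and $d_v=q+1$. A decoration would give
$q+2$ distinct points of the projective line over $k$, which is
impossible.
\end{ex}

For the rest of this section $M$ is a manifold and $k$ is infinite. All
the graphs $G_\sigma$ are then connected.

\begin{cor}\label{nf}
Every nowhere flat connection is determined by its nonabelian holonomy up
to gauge transformation. For $n=2$ no other connection is.
\end{cor}

Proof. Take a wall $\Delta\ni v$. The value at $\Delta$ of a field in
$F_v$ is fixed by $K_{\sigma_i}$ for every $i\in\Delta\setminus\{v\}$. If
these operators are nontrivial, (\ref{root}) shows that this value is a
multiple of $e_v$. So $\dim F_v=1$. If $n=2$ and $K_v=1$, then
$\dim F_v=2$. \done

\begin{re}
On a closed manifold a generic connection is determined even by the
traces of its holonomy. Indeed, let the entries and the determinant of
each $C_\Delta$ be nonzero. By (\ref{root}), a nonzero invariant subspace
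of $V_\Delta^*$ contains one of the $\xi_i$, and then all of them. So the
holonomy is absolutely irreducible, its character determines it, and
Corollary \ref{nf} applies.
\end{re}

For $n\geq3$ the abelian invariants $\rho$ can be replaced by nonabelian
invariants which are also local.

\begin{cor}
Let $n\geq3$. For a nowhere flat connection, the conjugacy classes of the
local representations $\pi_1(G_\tau)\to GL_n(k)$, $\dim\tau=n-3$,
determine all the $\rho^{TT'}_{ij}$. Together with the topological
quantities they form a complete set of invariants.
\end{cor}

Proof. Let $b$ be nowhere flat, and let $b'$ have the same classes. Then
$b'$ is nowhere flat too. So for $\dim\sigma=n-2$ the space $F_\sigma$ is
spanned by the $e_i$, $i\in\sigma$, and likewise for $b'$.

Fix $\tau$ and an isomorphism $X:V^*\to V'^*$ over $G_\tau$. Let $W$ and
$W'$ be the spans of the fields $e_l$ and $e'_l$, $l\in\tau$. At an
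$n$-simplex containing $\tau$ and two more vertices $i,j$, we have
$W=F_{\tau\cup\{i\}}\cap F_{\tau\cup\{j\}}$. Hence $XW=W'$. For each
vertex $i$ of the link of $\tau$ it follows that
$Xe_i\equiv\lambda_ie'_i$ modulo $W'$ on $G_{\tau\cup\{i\}}$, with a
constant $\lambda_i\neq0$.

Apply $X$ to the relation $\sum b_{T:i}e_i(T)=0$, where $T\supset\tau$. By
the uniqueness of the relation among the $e'_i(T)$, we get
$\lambda_ib_{T:i}=c_Tb'_{T:i}$ for $i\in T\setminus\tau$, with $c_T$
independent of $i$. So $b$ and $b'$ have the same $\rho^{TT'}_{ij}$
whenever $T\cap T'=\tau\cup\{i,j\}$. Every member of the minimal set
arises in this way. The last claim follows from Theorem \ref{ab}. \done

If subdivisions are allowed, the existence criterion becomes a separate
condition on each local group. Let $U$ be the complement of the
$(n-2)$-skeleton of $M$. The graph $G$, drawn through the barycenters, is
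a deformation retract of $U$. So a local system $V$ extends to $U$, and it
restricts to the corresponding set $U'\subset U$ of any subdivision $M'$.
The use of a barycentric subdivision to obtain generic decorations is
taken from \cite[Proposition 5.4]{GTZ}.

\begin{cor}
A local system $V$ is the holonomy of a connection on some subdivision of
$M$ if and only if $\dim F_\sigma\geq\dim\sigma+1$ for every simplex
$\sigma$ of $M$ with $\dim\sigma\leq n-2$. In that case the first
barycentric subdivision suffices.
\end{cor}

Proof. Let $O_\sigma$ be the open star of $\sigma$. Since $U\cap O_\sigma$
deformation retracts to $G_\sigma$, the space $F_\sigma$ consists of the
parallel covector fields on $U\cap O_\sigma$.

Let $\sigma'$ be a simplex of $M'$ whose interior lies in the interior of
$\sigma$. The homotheties centered at an interior point of $\sigma'$ show
that $U\cap O_{\sigma'}\subset U\cap O_\sigma$ is a homotopy equivalence.
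The set $U'\cap O_{\sigma'}$ is obtained from the connected manifold
$U\cap O_{\sigma'}$ by deleting a subpolyhedron of codimension at least
two. So it is connected, and its inclusion is surjective on $\pi_1$.
Therefore $F_{\sigma'}\cong F_\sigma$.

If $M'$ carries a decoration, choose $\sigma'$ of the same dimension as
$\sigma$. The fields $e_v$, $v\in\sigma'$, are independent elements of
$F_{\sigma'}$. This proves necessity.

Conversely, let $M'$ be the barycentric subdivision. An $r$-simplex of
$M'$ with $r\leq n-1$ has a vertex $v$ which is the barycenter of a
simplex $\sigma$ of dimension at least $r$. We have $\dim F_\sigma=n$ when
$\dim\sigma\geq n-1$, so in all cases $\dim F_v=\dim F_\sigma\geq r+1$.
This gives (\ref{rank}). \done

\sect{IV. Reconstruction from the Abelian Data. Higher Relations.}

Proof of Theorem \ref{ab}. We follow the reconstruction scheme of
\cite{N}, carried out on $\hat M$. Let $\rho$ satisfy (A) and (B), and
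take $\nu$ from Lemma \ref{nu}.

\smallskip
Step 1. Put $c(ijl,T)=\nu^T_{ij}\nu^T_{jl}\nu^T_{li}$. By (A) this does not
change when $T$ is replaced by a neighbor containing $ijl$. So $c$ is a
2-cochain on $\hat M$. It is closed, because on each $n$-simplex $T$ it is
the coboundary of $\nu^T$.

The families $\mu^T_{ij}=(\mu^T_{ji})^{-1}$ with ratios $\rho$ are exactly
the families $\mu=\nu/\lambda$, where $\lambda$ is a 1-cochain on
$\hat M$. Such a family is a connection if and only if $d\lambda=c$.

\smallskip
Step 2. By Step 1 the class $[c]\in H^2(\hat M,\Gamma)$ depends only on
$\rho$, and it is trivial exactly when $\rho$ comes from a connection. The
map $\rho\mapsto[c]$ is a homomorphism. It is onto: given a cocycle $c$,
write it as $d\nu^T$ on each simplex $T$ separately, and put
$\rho^{TT'}=\nu^T/\nu^{T'}$. This collection satisfies (A) and (B).

The connections with $\rho=1$ are the 1-cocycles on $\hat M$. Since
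$\hat M$ and $M$ have the same vertices, the gauge transformations are
exactly the multiplications by coboundaries. This proves part 3.

\smallskip
Step 3. The family $\nu/\lambda$ is a connection with topological
quantities $\theta_s$ if and only if
\begin{equation}\label{lam}
\lambda(\bar\gamma_s)=\nu(\gamma_s)/\theta_s,\qquad
\lambda(\partial\bar w)=c(\bar w)
\end{equation}
for all $s$ and all framed 2-chains $w$. The cycles $\bar\gamma_s$ and
$\partial\bar w$ generate the group $Z_1$ of 1-cycles of $\hat M$. So
(\ref{lam}) defines a homomorphism $Z_1\to\Gamma$ exactly when
\begin{equation}\label{comp}
\prod_s\bigl(\nu(\gamma_s)/\theta_s\bigr)^{m_s}=c(\bar w)
\quad\mbox{whenever}\quad\sum_sm_s\bar\gamma_s=\partial\bar w .
\end{equation}
Since $\rho(z)=\nu(z)$ and $\nu(\partial w)=c(\bar w)$, this is relation
(C).

The group $Z_1$ is a direct summand of the group of 1-chains, because the
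quotient is a subgroup of the free group of 0-chains. Hence the
homomorphism extends to a cochain $\lambda$, whatever $\Gamma$ is. The
ratio of two extensions is trivial on all cycles, so it has the form
$h_j/h_i$. This proves part 1.

Finally, both sides of (\ref{comp}) are multiplicative in the pair
$(m,\bar w)$, and both equal $1$ when $m=0$ and $\bar w$ is a boundary. In
the situation of part 2, the admissible pairs modulo these trivial ones
are generated by pairs of two kinds. In the first, $m=0$ and $\bar w$
represents a generator of $H_2(\hat M,\mathbb Z)$. In the second,
$\partial\bar w=m_s\bar\gamma_s$, where $m_s$ is the order of a finite
summand, with one $\bar w$ chosen for each such summand. This proves
part 2. \done

On a manifold the local relations are not independent. For closed
oriented 3-manifolds one dependence between them was found in \cite{N}. We
now describe the dependences in all dimensions.

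Let $M$ be a manifold, and orient the cells $\sigma^*$ of the dual
decomposition arbitrarily. Let $\Gamma^\sigma/\Gamma$ be the group of
functions on the vertices of $\sigma$ modulo constants, which is the same
as the group of 1-cocycles on $\sigma$. Put
$$L^p=\prod_{\dim\sigma=n-p}\Gamma^\sigma/\Gamma,\qquad
(\delta\phi)_\sigma=\prod_{\tau\supset\sigma}
(\phi_\tau|_\sigma)^{[\sigma^*:\tau^*]},$$
where $\dim\tau=\dim\sigma+1$ and $[\sigma^*:\tau^*]$ is the incidence
number.

Here $L^0$ is the group of connections, and $L^1$ consists of the
collections $\rho$ satisfying (A) and $\rho^{TT'}\rho^{T'T}=1$. The map
$\delta:L^0\to L^1$ is $\mu\mapsto\rho$. The equation $\delta\rho=1$ is
relation (B) for the paths around the $(n-2)$-simplices, and it amounts to
$n-2$ equations for each such simplex. These imply all of (B), since the
cell dual to an edge is simply connected.

\begin{thm}\label{syz}
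For every manifold $M$ and every abelian group $\Gamma$, the sequence
$L^0\to L^1\to\dots\to L^{n-1}\to1$ is a complex, and
$$H^p(L)\cong H^{p+1}(M,\Gamma)\qquad\mbox{for all }p\geq1.$$
\end{thm}

Proof. Let $M^*$ be the dual decomposition. The closed cell $v^*$ dual to
a vertex consists of the cells $\sigma^*$ with $v\in\sigma$. Hence
$$\prod_vC^p(v^*,\Gamma)=\prod_{\dim\sigma=n-p}\Gamma^\sigma .$$
Restriction of cochains from $M^*$ to all the $v^*$ embeds
$C^p(M^*,\Gamma)$ in this product as the constant functions. So there is
an exact sequence of complexes
$$1\to C^\bullet(M^*,\Gamma)\to\prod_vC^\bullet(v^*,\Gamma)\to
L^\bullet\to1 .$$
The cells $v^*$ are contractible, so the middle complex has no cohomology
in positive degrees. The long exact sequence gives the result. \done

For a closed 3-manifold the cokernel of $L^1\to L^2$ is therefore
$H^3(M,\Gamma)$. It equals $\Gamma$ in the orientable case, which is the
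single dependence of \cite{N}, and $\Gamma/\Gamma^2$ otherwise.

We end with the count of parameters. Let $M$ be a closed manifold with
$s_j$ simplices of dimension $j$. The space of gauge classes has dimension
$ns_n-s_0+1$. In \cite{N} this number is written as
$$ns_n-s_0+1=(n-1)s_{n-1}-(n-2)s_{n-2}+b(M)+R,$$
where $b(M)$ depends only on $H_1(M,\mathbb Z)$ and the coefficient group.
The remainder $R$ is computed there for $n=2,3$. Novikov suggested that the
number of remaining relations is independent of the triangulation, at least
for $n=3$, and left $R$ undetermined in higher dimensions.

\begin{cor}
For a closed manifold with Euler characteristic $\chi(M)$,
$$b(M)+R=1-\chi(M)+\sum_{p=3}^{n-1}(-1)^{p-1}(n-p)s_{n-p}.$$
The number $R$ is independent of the triangulation if and only if
$n\leq3$.
\end{cor}

Proof. Taking Euler characteristics in the exact sequence of complexes
above, with $\Gamma=\mathbb Z$, gives
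$\sum_p(-1)^p(n-p)s_{n-p}=s_0-\chi(M)$. This is the stated formula, and
its last sum is empty for $n\leq3$.

Now subdivide one $n$-simplex from an interior point. The numbers $s_0$,
$s_n$, $s_{n-1}$, $s_{n-2}$ increase by $1$, $n$, $\binom{n+1}2$,
$\binom{n+1}3$ respectively. So $R$ increases by
$$n^2-1-(n-1)\binom{n+1}2+(n-2)\binom{n+1}3
=\frac{(n^2-1)(n-2)(n-3)}6,$$
which is positive for $n\geq4$. \done

\end{document}
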